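# Large deviations of the spectrum and of the largest eigenvalue of sample covariance matrices with non-Gaussian entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a $p\times n$ matrix with i.i.d. entries of mean zero and variance one, and let $A_p=(XX'-nI)/(2\sqrt{np})$. For every sub-Gaussian entry distribution we prove a full large deviation principle, at speed $p^2$, for the empirical spectral distribution of $A_p$ as $p\to\infty$ and $p/n\to0$. The rate function depends on the entries only through their fourth moment. For symmetric entries we compute the exponential rate of $P(\lambda_{\max}(A_p)\le x)$ for all $x<1$. When $p/n\to y>0$, we find the exact rate of $P(\lambda_{\max}(XX'/n)\le x)$ for every symmetric log-concave entry distribution. This rate involves the Cramér transform of $X_{11}^2$.

**Keywords:** empirical spectral distribution; large deviations; largest eigenvalue; sample covariance matrices

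## 1. Introduction

Let $X=(X_{ij})_{p\times n}$ consist of i.i.d. copies of a real random variable $\xi$ with $E\xi=0$ and $E\xi^2=1$, and put $S=XX'/n$. We write $\mu(A)$ for the empirical spectral distribution (ESD) of a symmetric matrix $A$. When $p/n\to y>0$, $\mu(S)$ approaches the Marčenko–Pastur law, and $\lambda_{\max}(S)\to(1+\sqrt y)^2$ if $E\xi^4<\infty$ [30]. When $p/n\to0$, one studies instead
$$A_p=\frac1{2\sqrt{np}}(XX'-nI).$$
Bai and Yin [6] showed that $\mu(A_p)$ approaches the semicircle law on $[-1,1]$, and Chen and Pan [12] showed that $\lambda_{\max}(A_p)\to1$. For Tracy–Widom fluctuations see [13, 17, 27].

These theorems do not say how improbable a different spectrum is. Pushing the largest eigenvalue outwards moves a single eigenvalue, and such deviations have been studied in depth for non-Gaussian matrices [5, 14, 21]. Pushing it inwards, or deforming the ESD, moves a positive fraction of the eigenvalues. The probability is then exponentially small in $p^2$.

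For Gaussian entries the rates follow from the explicit eigenvalue density [8, 15, 24, 29]. For certain tails heavier than Gaussian, the ESD obeys a large deviation principle (LDP) at a slower speed [9, 19]. For $p$ much smaller than $n$, deviations at speed $n$ are treated in [18]. For light-tailed non-Gaussian entries, concentration inequalities give bounds at speed $p^2$ [22], but identifying the rate is a long-standing problem; see the survey [20]. To our knowledge, the rate has not been found for a general class of such entries.

We solve this problem for the ESD when $p/n\to0$. We also solve it for the largest eigenvalue, for broad classes of entries, both when $p/n\to0$ and when $p/n\to y>0$.

Put $v=E\xi^4-1$, and let $m(\mu)$ denote the mean of $\mu$. Define
$$I_v^\circ(\mu)=\operatorname{Var}(\mu)+\frac2v\,m(\mu)^2-\frac12\iint\log|s-t|\,\mu(ds)\mu(dt)-\frac38-\frac12\log2 .$$
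We set $I_v^\circ(\mu)=\infty$ if $\mu$ has infinite second moment. When $v=0$, an expression $2a^2/v$ means $0$ for $a=0$ and $\infty$ otherwise.

**Theorem 1.** *Let $\xi$ be sub-Gaussian, and let $p\to\infty$ and $p/n\to0$. Then $\mu(A_p)$ satisfies the LDP in the weak topology with speed $p^2$ and a good rate function $I_v$ that depends only on $v$. If $E\xi^4\le3$, then $I_v=I_v^\circ$. If $E\xi^4>3$, then $I_v$ is given by (7) below.*

No density is required, and $p/n$ may tend to zero arbitrarily slowly. For the largest eigenvalue the rate is explicit for every $v$. For $0<r\le1$ let
$$u(r)=\frac{r(1+r^2)}2,\qquad K(r)=-\frac12\log r-\frac18-\frac{r^2}4+\frac{5r^4}8-\frac{r^6}4 .$$

**Theorem 2.** *Under the assumptions of Theorem 1, suppose that $\xi$ is symmetric. Then for every $x<1$,*
$$\lim\frac1{p^2}\log P\big(\lambda_{\max}(A_p)\le x\big)=-J_v(x),\qquad J_v(x)=\inf_{0<r\le1}\Big\{K(r)+\frac2v\big(x-u(r)\big)^2\Big\}.$$
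*The upper bound holds without symmetry.*

In statistics the sample mean $\bar s$ of the columns is usually subtracted. Let $A_{p1}=\frac12\sqrt{n/p}\,(S-\bar s\bar s'-I)$.

**Theorem 3.** *Theorems 1 and 2 remain true with $A_{p1}$ in place of $A_p$.*

When $p/n\to y>0$, the fourth moment no longer determines the answer. Let
$$\Psi(s)=\sup_{\theta\ge0}\big\{-\theta s-\log Ee^{-\theta\xi^2}\big\}$$
be the Cramér rate for the lower tail of an average of copies of $\xi^2$. For a law $\nu$ on $[0,\infty)$ put
$$\mathcal E_y(\nu)=\frac12\log m(\nu)-\frac y2\iint\log|s-t|\,\nu(ds)\nu(dt)-\frac{1-y}2\int\log t\,\nu(dt)-c_y ,$$
where $c_y$ is chosen so that $\inf\mathcal E_y=0$. This functional is invariant under dilations, and it vanishes exactly at the dilated Marčenko–Pastur laws.

**Theorem 4.** *Let $\xi$ have an even log-concave density, and let $p\le n$ and $p/n\to y\in(0,1]$. Then for every $x>0$,*
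$$\lim\frac1{np}\log P\big(\lambda_{\max}(S)\le x\big)=-\mathcal I(x),\qquad \mathcal I(x)=\inf_{\nu([0,x])=1}\big\{\mathcal E_y(\nu)+\Psi(m(\nu))\big\}.$$
*In particular, for $y=1$ and $x<4$,*
$$\mathcal I(x)=\min_{0\le a\le1}\Big\{\frac{a^2-1}4+\frac12\log(2-a)+\Psi\Big(\frac{x(2-a)}4\Big)\Big\}.\tag{1}$$

This covers, for example, uniform and Laplace entries. The case $p>n$ follows by transposition.

**Remark 1.** The formula in Theorem 2 gives $J_2(0)=\frac14\log3$, the constant of Dean and Majumdar [15]. As $x\uparrow1$ it gives $J_v(x)\sim(1-x)^3/3$, in agreement with the left tail of the Tracy–Widom law. For Gaussian $\xi$, (1) reduces to the formula of [29].

**Remark 2.** Both restrictions in Theorem 1 are necessary. If $\xi$ has a finite fourth moment but is not sub-Gaussian, the conclusion fails along some sequence with $p/n\to0$. If $E\xi^4>3$, then $I_v\ne I_v^\circ$. Both facts are proved at the end of Section 2.

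**Remark 3.** We do not obtain the full LDP for the ESD when $y>0$. Theorem 4 cannot hold for all symmetric entries. For random signs its formula tends to infinity as $x\downarrow1$, whereas Hadamard matrices give $P(\lambda_{\max}(S)\le1)\ge2^{-np}$ when $n$ is a power of two.

**Remark 4.** Several tools come from earlier work. Section 2 uses Lindeberg replacement for free energies, as in [10], but replaces whole columns. Section 3 uses a Gaussian mixture representation, as in [7], and a discrete form of the Brownian bridge drift used in entropy formulas [26]. Section 5 combines the cavity method with the idea behind second order Poincaré inequalities [11].

## 2. Proof of Theorem 1

The letters $C,c$ denote positive constants that may change from line to line. We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $\|\cdot\|$ for the operator norm, and $D(\cdot\|\cdot)$ for relative entropy. For $k\ge2$, $|\nabla^kF|$ is the norm of the $k$th derivative as a multilinear form with respect to $|\cdot|$.

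Let $x$ denote a column of $X$, with law $\pi$. Put
$$\beta=\sqrt{p/n},\qquad Y=(XX'-nI)/\sqrt n,\qquad \mu_M=\mu\big(M/(2\sqrt p)\big),$$
so that $\mu_Y=\mu(A_p)$.

Let $G$ be a centered symmetric Gaussian matrix with independent entries, of variance $1$ off the diagonal and $v$ on it. Let $\mathcal C$ be the operator that multiplies off-diagonal entries by $2$ and diagonal entries by $v$. For symmetric $\Lambda$,
$$\operatorname{Var}\langle\Lambda,xx'\rangle=\operatorname{Var}\langle\Lambda,G\rangle=\langle\Lambda,\mathcal C\Lambda\rangle .$$

The Hanson–Wright inequality [28] gives
$$\log Ee^{\langle B,xx'-I\rangle}\le C|B|^2\qquad\text{if }\|B\|\le c.\tag{2}$$
We need its sharp form.

**Lemma 1.** *If $\|\Lambda\|\le c$, then*
$$\log Ee^{\langle\Lambda,xx'-I\rangle}=\tfrac12\langle\Lambda,\mathcal C\Lambda\rangle+O(\|\Lambda\|\,|\Lambda|^2).$$

*Proof.* Put $\varepsilon=\|\Lambda\|$, $\sigma=|\Lambda|$ and $\psi(t)=\log Ee^{t\langle\Lambda,xx'-I\rangle}$. It suffices to prove
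$$\psi'(1)=\langle\Lambda,\mathcal C\Lambda\rangle+O(\varepsilon\sigma^2),\tag{3}$$
since we can then apply (3) to $t\Lambda$ and integrate in $t$.

Let $\nu$ have density proportional to $e^{x'\Lambda x}$ with respect to $\pi$. By convexity and (2),
$$D(\nu\|\pi)=\psi'(1)-\psi(1)\le\psi(2)-2\psi(1)\le C\sigma^2 .$$

Let $d_a=\Lambda_{aa}$, let $\Lambda_0$ be the off-diagonal part of $\Lambda$, and let $h=2\Lambda_0x$. Define $\chi(h,d)=\log Ee^{h\xi+d(\xi^2-1)}$. Under $\nu$, the law of $x_a$ given the other coordinates is the law of $\xi$ tilted by $e^{h_a\xi+d_a\xi^2}$. Hence
$$\psi'(1)=E_\nu\sum_a\big(\tfrac12h_a\,\partial_h\chi+d_a\,\partial_d\chi\big)(h_a,d_a).$$
For $|d|\le c$, the function $\chi$ is convex and $0\le\chi\le C(h^2+d^2)$. Using Taylor's formula for $|h|\le1$ and convexity for $|h|>1$, we obtain
$$\tfrac12h\,\partial_h\chi+d\,\partial_d\chi=\tfrac12h^2+\tfrac32(E\xi^3)hd+vd^2+O\big(\rho(h)+|d|(h^2+d^2)\big),$$
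where $\rho(h)=|h|^3/(1+|h|)$. Under $\pi$, the mean of $\sum_a(\frac12h_a^2+vd_a^2)$ is $\langle\Lambda,\mathcal C\Lambda\rangle$.

The entropy inequality states that $E_\nu Z\le\varepsilon\big(D(\nu\|\pi)+\log Ee^{Z/\varepsilon}\big)$. So (3) follows once we show that $\log Ee^{Z/\varepsilon}\le C\sigma^2$ for each of
$$Z=\pm(|h|^2-E|h|^2),\qquad Z=\pm\langle h,d\rangle,\qquad Z=\sum_a\rho(h_a).$$
The first case follows from (2), since $\|\Lambda_0^2\|\le4\varepsilon^2$ and $|\Lambda_0^2|\le2\varepsilon\sigma$. In the second case, $Z$ is a linear form in $x$ whose coefficient vector has norm at most $4\varepsilon\sigma$.

In the third case, $e^{Z/\varepsilon}$ is convex in $x$. By symmetrization and the comparison principle [25, Lemma 4.6], we may replace $x$ by a constant multiple of a standard Gaussian vector. Then $EZ\le C\varepsilon\sigma^2$. Moreover, $\sqrt Z$ is $C\varepsilon$-Lipschitz, because $\rho'^2\le9\rho$. An $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\log Ee^{\lambda f^2}\le2\lambda Ef^2$ when $0\le\lambda L^2\le1/4$ [1]. Take $f=\sqrt Z$ and $\lambda=1/\varepsilon$. ∎

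**Proposition 1.** *Fix $K$. Let $F$ be a $C^3$ function on symmetric $p\times p$ matrices with*
$$\|\nabla F\|\le K\sqrt p,\qquad|\nabla^2F|\le K,\qquad|\nabla^3F|\le K/\sqrt p .$$
*Then $\log Ee^{F(Y)}-\log Ee^{F(G)}=o(p^2)$, uniformly in $F$.*

*Proof.* Let $\Delta$ be either $(xx'-I)/\sqrt n$ or $G/\sqrt n$. The two choices have the same mean and covariance. Put $w=p^2/n=\beta^2p$. For a fixed matrix $M$, write
$$F(M+\Delta)-F(M)=a+Eb+R,\qquad a=\langle\nabla F(M),\Delta\rangle,\quad b=\tfrac12\nabla^2F(M)[\Delta,\Delta].$$
We claim that for every fixed $L>0$, uniformly in $M$,
$$\log Ee^{L|R|}=o(w).\tag{4}$$

First, $|R|\le C(|\Delta|^2+w)$, so $E|R|^3\le Cw^3$. Also $Ee^{3L|R|}=e^{o(p)}$. For the Gaussian increment this follows from the same bound on $|R|$. For the column it follows from $|R|\le C\beta(|x|^2+p)$, a consequence of the bound on $\|\nabla F\|$.

Next, fix $\eta>0$. We show that $|R|\le\eta w$ outside an event of probability $e^{-c(\eta)p}$. Outside such an event $|\Delta|^2\le Cw$, and then
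$$|R-(b-Eb)|\le K|\Delta|^3/\sqrt p\le C\beta w .$$
So it remains to show that $b$ concentrates. For the Gaussian increment this is the Hanson–Wright inequality.

For the column, the function $b+Cp|x|^2/n$ is convex and $(Cw/\sqrt p)$-Lipschitz on the ball $|x|^2\le2p$. Extend it to $\mathbb R^p$ with the same properties. A convex $1$-Lipschitz function of $x$ lies within $\eta\sqrt p$ of a constant, outside an event of probability $e^{-c(\eta)p}$. Indeed, by Chernoff's bound, truncating the coordinates at a large level $B(\eta)$ moves $x$ by at most $\eta\sqrt p/2$ outside such an event, and Talagrand's convex concentration inequality applies to the truncated vector. Since $|x|^2$ also concentrates and $Eb^2\le Cw^2$, the concentration of $b$ about $Eb$ follows.

Using $e^t-1\le te^t$ and Hölder's inequality, we get
$$Ee^{L|R|}\le e^{L\eta w}+CLw\,e^{o(p)}e^{-c(\eta)p/3}.$$
This proves (4).

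Since $\|\nabla F\|/\sqrt n\le K\beta\to0$, Lemma 1 gives
$$\log Ee^{ta}=\tfrac12t^2\operatorname{Var}a+o(w)$$
for each fixed $t$. For the Gaussian increment this identity holds without error. Note that $\operatorname{Var}a\le Cw$. Apply Hölder's inequality in both directions, with the exponent of $e^a$ tending to one, and use (4). The result is
$$\log Ee^{F(M+\Delta)}=F(M)+\tfrac12\operatorname{Var}a+Eb+o(w).$$
The main terms are the same for both choices of $\Delta$, and the error is uniform in $M$. Replacing the $n$ summands of $Y$ one at a time therefore costs $o(nw)=o(p^2)$. ∎

We next treat the Gaussian matrix. Write
$$G=G_{\rm off}+D+\zeta I,\qquad G^\circ=G_{\rm off}+D^\circ+\zeta I.\tag{5}$$
Here $G_{\rm off}$ is the off-diagonal part and $\zeta\sim N(0,v/p)$. The matrices $D$ and $D^\circ$ are the traceless parts of diagonal matrices with i.i.d. $N(0,v)$ and $N(0,2)$ entries, respectively. All these pieces are independent. Thus $G^\circ-\zeta I$ is the traceless part of a GOE matrix.

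**Lemma 2.** *The measures $\mu_G$ satisfy the LDP with speed $p^2$ and the good rate function $I_v$ of Theorem 1.*

*Proof.* The GOE satisfies the LDP with rate $I_2^\circ$ [8]. The second moment of its ESD exceeds a large $R$ with probability at most $e^{-cRp^2}$, and $m(\cdot)$ is continuous on sets of bounded second moment. The contraction principle then shows that $\mu_{G^\circ}$ satisfies the LDP with rate $I_v^\circ$.

We have $\|D\|=o(\sqrt p)$ in probability. Given its eigenvalues, $G^\circ$ has Haar distributed eigenvectors. Hence
$$E\big(|D^\circ|^2\mid\text{eigenvalues}\big)\le2|G^\circ-\zeta I|^2/p.\tag{6}$$
On the event $|G^\circ-\zeta I|^2\le Rp^2$, it follows that $\mu_G$ and $\mu_{G^\circ}$ are $o(1)$ apart with conditional probability at least $1/4$. So $\mu_G$ obeys the large deviation lower bound with rate $I_v^\circ$.

If $v\le2$, then $G^\circ$ has the law of $G+D'$, with $D'$ independent of $G$ and $\|D'\|=o(\sqrt p)$ in probability. Thus $P(\mu_G\in B)$ is at most twice the probability that $\mu_{G^\circ}$ lies in a small neighbourhood of $B$. This gives the matching upper bound.

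If $v>2$, then $G$ is a GOE matrix plus an independent diagonal matrix $D_1$ with i.i.d. $N(0,v-2)$ entries. The measures $\mu_{D_1}$ satisfy the LDP with speed $p^2$ and rate $\frac2{v-2}\int t^2d\nu$.

We use the following theorem of Guionnet and Zeitouni [23]. Suppose $D_1$ is deterministic, $\|D_1\|=O(\sqrt p)$ and $\mu_{D_1}\to\nu$. Then the ESD of the sum satisfies the LDP with speed $p^2$ and a good rate function $I^{\rm GZ}(\nu,\cdot)$ that depends only on $\nu$.

Let $\Phi$ be bounded and uniformly continuous in the Lévy metric. The quantities $p^{-2}\log E(e^{p^2\Phi(\mu_G)}\mid D_1)$ are equicontinuous functions of $\mu_{D_1}$. This is because two diagonal matrices with close ESDs differ, after reordering, by a matrix of small normalized norm plus one of small relative rank. By [23] these functions converge at compactly supported $\nu$, and hence uniformly on compact sets. Varadhan's and Bryc's lemmas [16, Sections 4.3–4.4] now give the LDP, with
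$$I_v=\text{lower semicontinuous envelope of }\ \mu\mapsto\inf_\nu\Big\{I^{\rm GZ}(\nu,\mu)+\frac2{v-2}\int t^2d\nu\Big\}.\tag{7}$$
The infimum runs over compactly supported $\nu$. ∎

*Proof of Theorem 1.* Fourier inversion and Duhamel's formula give the following standard fact:

(T) If $\varphi$ is smooth and $\varphi''$ equals a constant outside a compact set, then $M\mapsto\operatorname{tr}\varphi(M)$ has gradient $\varphi'(M)$. Its second and third derivatives are bounded by constants that depend only on $\varphi$.

Take a smooth $\varphi\ge0$ equal to $|t|$ for large $|t|$. By (T), Proposition 1 applies to $F(M)=p^2\int\varphi\,d\mu_M$. It gives $Ee^{F(Y)}\le e^{Cp^2}$, so $\mu_Y$ is exponentially tight.

Proposition 1 also applies to
$$F(M)=p^2\,\Phi\Big(\int\varphi_1\,d\mu_M,\dots,\int\varphi_k\,d\mu_M\Big),$$
where $\varphi_i\in C_c^\infty$ and $\Phi$ is smooth. These functionals of $\mu_M$ form an algebra that separates points. By Stone–Weierstrass and exponential tightness, the limiting Laplace functionals of $\mu_Y$ and $\mu_G$ agree on all bounded continuous functions. Bryc's lemma and Lemma 2 finish the proof. ∎

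*Proof of Remark 2.* If $\xi$ is not sub-Gaussian, there are $t\to\infty$ and $\eta\to0$ such that $P(|\xi|>t)\ge e^{-\eta t^2}$ and $\eta^{1/2}t^2\to\infty$. Take $p=\lfloor\eta^{1/2}t^2\rfloor$ and $n=\lfloor\eta^{-1/4}p\rfloor$. The event that $|X_{aa}|>t$ for all $a\le p$ has probability $e^{-o(p^2)}$.

Given this event, Hilbert–Schmidt bounds show the following with probability tending to one. The first $p$ columns contribute at least $t^2/4$ to $XX'$ on a subspace of dimension $3p/4$. The other columns contribute at least $n-C\sqrt{np}$ on another such subspace. Since $t^2/\sqrt{np}\to\infty$, half of the eigenvalues of $A_p$ tend to infinity. So exponential tightness fails.

Now let $v>2$. Shift $G/(2\sqrt p)$ by a diagonal matrix with equally many entries $a$ and $-a$, up to one. The Cameron–Martin formula shows that the limiting ESD $\mu_a$ satisfies $I_v(\mu_a)\le2a^2/v$. On the other hand, $I_v^\circ(\mu_a)\ge a^2-O(\log a)$ as $a\to\infty$. ∎

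## 3. Proof of Theorem 2

We begin with the upper bound. Let $\nu_r$ be the law of $r\big(\cos\theta-(1-r^2)/2\big)$, where $\theta\in[0,\pi]$ has density
$$\pi^{-1}\big(1+(1-r^2)\cos\theta-r^2\cos2\theta\big)=\pi^{-1}(1+\cos\theta)(1+r^2-2r^2\cos\theta).$$
This law has mean zero and right endpoint $u(r)$. The expansion
$$\log|\cos\theta-\cos\theta'|=-\log2-2\sum_{k\ge1}k^{-1}\cos k\theta\cos k\theta'\tag{8}$$
gives $I_2^\circ(\nu_r)=K(r)$. It also shows that $t^2-\int\log|t-s|\,\nu_r(ds)$ is affine on the support of $\nu_r$.

This function is convex to the left of the support and is $C^1$ at the left endpoint. So it lies above the same affine function there. Since $I_2^\circ$ is convex, $\nu_r$ minimizes $I_2^\circ$ among centered laws on $(-\infty,u(r)]$, as in [15]. Optimizing over the mean gives
$$\inf\{I_v^\circ(\mu):\mu((-\infty,x])=1\}=J_v(x).$$

The set in this infimum is closed. So Theorem 1 gives the upper bound when $v\le2$.

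Let $v>2$ and $U(M)=Lp^2\int(t-x)_+\,d\mu_M$. Now $G$ has the law of $G^\circ+D'$, with $D'$ independent, diagonal and traceless. By Prékopa's theorem, $Ee^{-U(G^\circ+D')}$ is log-concave as a function of a deterministic $D'$. It is also invariant under permutations, so it is largest at $D'=0$.

Varadhan's lemma applies to both Gaussian models, because their second moments are exponentially tight. It gives
$$\inf\{I_v(\mu):\mu((-\infty,x])=1\}\ \ge\ \inf_\mu\Big\{I_v^\circ(\mu)+L\int(t-x)_+\,d\mu\Big\}.$$
The right side tends to $J_v(x)$ as $L\to\infty$. So the upper bound holds for all $v$.

The lower bound does not follow from Theorem 1, because the weak topology does not see outliers. We construct a change of measure that controls the operator norm. From now on $\xi$ is symmetric.

**Lemma 3.** *Let $\|\Lambda\|\le b\le c$. There is a law $\nu_\Lambda$ on $\mathbb R^p$, measurable in $\Lambda$, under which:*

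1. *$\|Exx'-I-\mathcal C\Lambda\|\le Cb^2$;*
2. *$D(\nu_\Lambda\|\pi)\le\frac12\langle\Lambda,\mathcal C\Lambda\rangle+Cb^3p$;*
3. *$\langle u,x\rangle$ is $C$-sub-Gaussian for every unit vector $u$, and $Ex_a^2x_{a'}^2\le1+Cb$ for $a\ne a'$.*

*Proof.* Let $T=2\Lambda+4bI$, so that $2bI\preceq T\preceq6bI$. Let $\chi(h)=\log Ee^{h\xi-2b\xi^2}$. This function is even, and
$$\chi(0)=-2b+2vb^2+O(b^3),\qquad\sigma^2:=\chi''(0)=1-2vb+O(b^2),\qquad\chi''''(0)=v-2+O(b).$$
Draw $h\sim N(0,\Sigma)$, where $\Sigma^{-1}=T^{-1}-\sigma^2I$. Then $\|\Sigma-T\|=O(b^2)$. Let $\bar h_a$ be $h_a$ clipped to $[-1,1]$. Given $h$, draw the $x_a$ independently from the law of $\xi$ tilted by $e^{\bar h_a\xi-2b\xi^2}$. Let $\nu_\Lambda$ be the law of $x$.

Given $h$, the coordinates are independent and uniformly sub-Gaussian. Their means $\chi'(\bar h_a)$ are odd Lipschitz functions of $h$, and $E(x_a^2\mid h)\le1+C(b+h_a^2)$. This proves (3).

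Write $\chi'(\bar h_a)=h_a+e(h_a)$. The function $e$ is odd and $Ee'(h_a)^2=O(b^2)$. By the Gaussian Poincaré inequality, the covariance matrix of $(e(h_a))_a$ has norm $O(b^3)$. Therefore, up to $O(b^2)$ in operator norm,
$$Exx'=T+\operatorname{diag}\big(E\chi''(\bar h_a)\big)=T+\sigma^2I+\tfrac12(v-2)\operatorname{diag}T=I+\mathcal C\Lambda .$$
This proves (1).

For (2), compare the joint law of $(x,h)$ with the law under which $x\sim\pi$ and $h\mid x\sim N(Tx,T)$. Relative entropy decreases under marginalization, so
$$D(\nu_\Lambda\|\pi)\le Ex'\Lambda x+\sum_aE\big[\tfrac12\sigma^2h_a^2-\chi(\bar h_a)+(\bar h_a-h_a)x_a\big]+\tfrac12\log\det(I-\sigma^2T).$$
Up to $O(b^3p)$, the last two terms add to
$$p(2b-2vb^2)-\frac{v-2}8\sum_aT_{aa}^2-\frac{1-2vb}2\operatorname{tr}T-\frac14\operatorname{tr}T^2 .$$
Substituting $T=2\Lambda+4bI$, this equals $-\operatorname{tr}\Lambda-\frac12\langle\Lambda,\mathcal C\Lambda\rangle$. Now use (1). ∎

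Let $\mathbb H$ be the support of $G$. It consists of all symmetric matrices if $v>0$, and of those with zero diagonal if $v=0$. In both cases $Y\in\mathbb H$. The matrix $G$ is standard Gaussian on $\mathbb H$ for the norm $|M|_*^2=\langle M,\mathcal C^{-1}M\rangle$. Let $d=\dim\mathbb H=p^2/2+O(p)$.

**Proposition 2.** *Fix $L,\varepsilon>0$. Let $B\subset\{M\in\mathbb H:\|M\|\le L\sqrt p\}$ be a Borel set with $P(G\in B)\ge e^{-Lp^2}$. Then*
$$P\Big(\inf_{M\in B}\|Y-M\|\le\varepsilon\sqrt p\Big)\ge e^{-o(p^2)}P(G\in B).$$

*Proof.* Fix a small $\delta>0$. Draw $M$ from the law of $G$ conditioned on $B$. We generate the columns $x_1,\dots,x_n$ so as to steer $Y$ towards $M$. Put
$$Y_j=\frac1{\sqrt n}\sum_{i\le j}(x_ix_i'-I),\qquad\tau_j=1+\delta-\frac jn,\qquad R_j=\frac{M-Y_j}{\tau_j}.$$
Let $L'=L+1+C_0/\sqrt\delta$, with $C_0$ chosen below. Let $\kappa$ be the first $j$ with $\|R_j\|>L'\sqrt p$.

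For $j<\kappa$, draw $x_{j+1}$ from $\nu_\Lambda$, with $\Lambda=\mathcal C^{-1}R_j/\sqrt n$ and $b=CL'\beta$. For $j\ge\kappa$, draw it from $\pi$. Let $Q$ be the resulting law of $X$.

By Lemma 3(1), the conditional mean of $Y_{j+1}-Y_j$ is $R_j/n+O(b^2/\sqrt n)$ for $j<\kappa$. Hence, for $j\le\kappa$,
$$R_j=R_0-\sum_{i\le j}\frac{\Delta_i}{\tau_i}+o(\sqrt p)\quad\text{in operator norm},\tag{9}$$
where the $\Delta_i$ are the martingale differences of $(Y_i)$.

For a unit vector $u$, the variables $\sqrt n\,u'\Delta_iu$ are conditionally sub-exponential, by Lemma 3(3). Also $\sum_i1/(n\tau_i^2)\le2/\delta$. Apply the maximal form of Bernstein's inequality on a net of $9^p$ vectors. With probability at least $1-e^{-p}$, the stopped martingale in (9) has norm at most $C_0\sqrt{p/\delta}$ at all times. Here $C_0$ does not depend on $\delta$ or $L'$.

So the event $\Omega=\{\kappa>n\}$ has probability at least $1-e^{-p}$. On $\Omega$,
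$$\|Y-M\|=\delta\|R_n\|\le\delta L'\sqrt p\le\varepsilon\sqrt p,$$
provided $\delta$ is small.

It remains to bound $D(Q\|\pi^{\otimes n})$. By Lemma 3(3), the conditional mean of $|\Delta_i|_*^2$ is at most $(1+o(1))d/n$. Thus (9) gives
$$E|R_{j\wedge\kappa}|_*^2\le E|M|_*^2+d\Big(\frac1{\tau_j}-\frac1{\tau_0}\Big)+o(p^2).\tag{10}$$
Let $Q_M$ be the conditional law of $X$ given $M$. The chain rule and Lemma 3(2) yield
$$E\,D(Q_M\|\pi^{\otimes n})\le\frac12E|M|_*^2+\frac d2\Big(\log\frac1\delta-1\Big)+C\delta p^2+o(p^2).\tag{11}$$
In (11) and below, $C$ does not depend on $\delta$.

Let $\mathsf h$ denote differential entropy on $(\mathbb H,|\cdot|_*)$. By (10),
$$E\big(|M-Y|_*^2;\Omega\big)\le\delta d\,(1+C\delta+o(1)).$$
Gaussian laws maximize entropy for a given second moment. We apply this to $M-Y$ on $\Omega$ and to $M$ on $\Omega^c$. Revealing which of the two events occurs costs at most $\log2$. This gives
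$$\mathsf h(M\mid X)\le\frac d2\log(2\pi e\delta)+C\delta p^2+o(p^2).\tag{12}$$

Now $D(Q\|\pi^{\otimes n})$ equals the left side of (11) minus the mutual information $\mathsf h(M)-\mathsf h(M\mid X)$. The terms in $\log\delta$ cancel, and we obtain
$$\begin{aligned}D(Q\|\pi^{\otimes n})&\le\tfrac12E|M|_*^2+\tfrac d2\log2\pi-\mathsf h(M)+C\delta p^2+o(p^2)\\&=-\log P(G\in B)+C\delta p^2+o(p^2).\end{aligned}$$
Every event $\mathcal A$ satisfies
$$\log P(\mathcal A)\ge-\frac{D(Q\|\pi^{\otimes n})+\log2}{Q(\mathcal A)}.$$
Apply this to the event in the statement, and let $\delta\to0$. ∎

We can now prove the lower bound. Assume $J_v(x)<\infty$, let $r$ attain the infimum defining it, and put $a=x-u(r)$.

The lower bound in the LDP for the GOE is proved by confining the eigenvalues near the quantiles of the target law [3, Section 2.6]. Applied to $\nu_r$, it shows that for every $\varepsilon>0$ the spectrum of $G^\circ/(2\sqrt p)$ lies within $\varepsilon$ of $a+\operatorname{supp}\nu_r$ with probability at least $\exp(-p^2J_v(x)-o(p^2))$.

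Given such a spectrum, concentration on the sphere shows that $\|D^\circ\|=O(\sqrt{\log p})$ with probability at least $1/2$. The same bound holds for $D$. By (5), the set
$$B=\{M\in\mathbb H:\ \|M\|\le L\sqrt p,\ \lambda_{\max}(M)\le2\sqrt p\,(x+2\varepsilon)\}$$
therefore satisfies $P(G\in B)\ge\exp(-p^2J_v(x)-o(p^2))$ for large $L$. Proposition 2 gives
$$\liminf p^{-2}\log P\big(\lambda_{\max}(A_p)\le x+3\varepsilon\big)\ge-J_v(x).$$
The function $J_v$ is continuous where it is finite. Replace $x$ by $x-3\varepsilon$ and let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 3

The matrix $A_p-A_{p1}$ is nonnegative definite and has rank at most one. The distribution functions of the two ESDs therefore differ by at most $1/p$, so they satisfy the same LDP. The upper bound in Theorem 2 used only this LDP, applied to a closed set. The lower bound follows from $\lambda_{\max}(A_{p1})\le\lambda_{\max}(A_p)$. ∎

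## 5. Proof of Theorem 4

Put $N=np$. In this section we allow $\xi$ to have any variance $s_0>0$.

Call $V$ *regular* if it is even and $C^3$, $V''$ lies between two positive constants, and $V'''$ is bounded. Call $U:\mathbb R^{p\times n}\to\mathbb R$ *admissible* if it is convex and $C^3$, vanishes at $0$, is invariant under permutations and sign changes of rows and of columns, and satisfies
$$|\nabla^2U|\le K,\qquad|\nabla^3U|\le K/\sqrt n$$
for a fixed $K$. An admissible $U$ is nonnegative.

The key fact is that such a penalty changes the law of one entry only by a Gaussian factor.

**Lemma 4.** *Let $V$ be regular and $U$ admissible. Let $q$ be the density of $X_{11}$ under the law proportional to $\exp(-U(X)-\sum V(X_{ij}))$. There is $a\in[0,K]$ such that*
$$\int(1+t^2)\,|q(t)-q_a(t)|\,dt\to0,\qquad q_a(t)\propto e^{-V(t)-at^2}.$$
*The convergence is uniform over $U$ and $V$ subject to the stated bounds.*

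*Proof.* Let $\mathcal H$ be the restriction of $U+\sum V$ to $\{X_{11}=0\}$. In this proof, expectations refer to the law proportional to $e^{-\mathcal H}$. This law is uniformly log-concave. It therefore satisfies the Poincaré inequality and the moment bound [2]
$$\|f-Ef\|_{L^k}\le C\sqrt k\,\big\|\,|\nabla f|\,\big\|_{L^k},\qquad k\ge2.\tag{13}$$

Let $g=\partial_{11}U$ and $g_2=\partial_{11}^2U$. The function $g$ has mean zero by symmetry, is $K$-Lipschitz, and satisfies $|\nabla^2g|\le K/\sqrt n$. The function $g_2$ takes values in $[0,K]$ and has variance $O(1/n)$. Up to normalization,
$$q(t)e^{V(t)}=E\exp\big(-tg-\tfrac12t^2g_2+O(|t|^3/\sqrt n)\big).\tag{14}$$

By Prékopa's theorem, the right side of (14) is log-concave in $t$. It is also even, so it is at most its value $1$ at $t=0$. Hence it suffices to prove that $g$ is asymptotically Gaussian. The right side of (14) is then $e^{-at^2}+o(1)$ locally uniformly, with $a=\frac12(Eg_2-Eg^2)\ge-o(1)$, and dominated convergence applies.

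Let $Z_t$ solve $dZ_t=-\nabla\mathcal H(Z_t)\,dt+\sqrt2\,dB_t$, and let $g^t(z)=E(g(Z_t)\mid Z_0=z)$. The Jacobian $M_t$ of the flow satisfies $\|M_t\|\le e^{-ct}$. Thus $|\nabla g^t|\le Ke^{-ct}$. Differentiating the flow twice and using the Markov property gives
$$\nabla^2g^t(z)[e,e']=E_z\nabla^2g(Z_t)[M_te,M_te']-\int_0^tE_z\nabla^3\mathcal H(Z_s)\big[M_se,M_se',\nabla g^{t-s}(Z_s)\big]\,ds.\tag{15}$$
The third derivative of $\sum V$ is diagonal, so
$$\big|\nabla^3\mathcal H[\cdot,\cdot,w]\big|\le C\|w\|_\infty+K|w|/\sqrt n.\tag{16}$$

The function $g$ is odd under a sign change of row $1$ or of column $1$, and even under the other sign changes. The same holds for $g^t$. For $(i,j)\ne(1,1)$, the derivative $\partial_{ij}g^t$ is therefore odd under a sign change of row $i$ if $i\ne1$, and of column $j$ if $j\ne1$. In particular it has mean zero.

Let $k=\log(n^2)$, and let $A(t)$ be the $L^k$ norm of $|\nabla^2g^t|$. There are at most $n^2=e^k$ coordinates, so (13) gives
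$$\big\|\,\|\nabla g^t\|_\infty\big\|_{L^k}\le C\sqrt k\,A(t).$$
Insert this and (16) into (15), and use stationarity:
$$A(t)\le\frac{C(1+t)}{\sqrt n}+C\sqrt k\int_0^tA(s)\,ds .$$
By Gronwall's inequality, $A(t)\le n^{-1/2+o(1)}$ for each fixed $t$.

Put $\Gamma_t=\langle\nabla g,\nabla g^t\rangle$ and $\Gamma=\int_0^\infty\Gamma_t\,dt$. The Poincaré inequality gives $\operatorname{Var}\Gamma_t\le C(n^{-1}+A(t)^2)\to0$. Since $|\Gamma_t|\le K^2e^{-ct}$, it follows that $\operatorname{Var}\Gamma\to0$.

Finally, the semigroup formula for covariances gives $E\Gamma=Eg^2$ and
$$E(ge^{i\theta g})=i\theta\,E(\Gamma e^{i\theta g}).$$
Solving this differential equation yields $Ee^{i\theta g}=e^{-\theta^2Eg^2/2}+o(1)$. The exponential moments of $g$ are bounded, so its Laplace transform converges as well. ∎

Let $\xi$ have density $e^{-V}$, with $V$ regular. Choose $\lambda_0>0$ so that $V_0(t)=V(t)-\lambda_0t^2$ is convex. For a function $f$ on $[\lambda_0,\infty)$ define
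$$\mathcal T(f)=\sup_{0<s\le s_0}\Big\{\inf_{\lambda\ge\lambda_0}[f(\lambda)+\lambda s]-\tfrac12\log(2\pi es)-\Psi(s)\Big\}.$$
The next result expresses the free energy for $\xi$ through Gaussian free energies.

**Proposition 3.** *Let $U$ be admissible, and let $f_n(\lambda)=N^{-1}\log\int e^{-U(X)-\lambda|X|^2}dX$. Then*
$$N^{-1}\log Ee^{-U(X)}=\mathcal T(f_n)+o(1).$$

*Proof.* For $\alpha\in[0,1]$ and $\lambda\ge\lambda_0$, let
$$Z(\alpha,\lambda)=\frac1N\log\int\exp\Big(-U-(1-\alpha)\sum V_0(X_{ij})-\lambda|X|^2\Big)dX .$$
The left side of the proposition is $Z(0,\lambda_0)$, and $Z(1,\cdot)=f_n$.

Let $s(\alpha,\lambda)=-\partial_\lambda Z$ be the second moment of one entry. It decreases in $\lambda$ and is at most $1/(2\lambda)$, by the Poincaré inequality. Put $s^*=s(0,\lambda_0)$. The proof of Lemma 4 shows that $c\le s^*\le s_0$.

Consider the one-dimensional laws proportional to $e^{-(1-\alpha)V_0(t)-at^2}$, with $a\ge\lambda_0$. Let $H(\alpha,s)$ be the mean of $V_0$ under the one whose second moment is $s$. For larger $s$, extend $H(\alpha,\cdot)$ as a constant.

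Both $V_0(t)$ and $t^2$ increase with $|t|$. So $H$ is continuous and nondecreasing in $s$, and every $s\le s_0$ is attained for every $\alpha$. For such $s$ put
$$w(\alpha,s)=\min_{a\ge\lambda_0}\Big[\log\int e^{-(1-\alpha)V_0(t)-at^2}dt+as\Big].$$
Then $\partial_\alpha w=H$. Evaluating $w$ at $\alpha=0$ and $\alpha=1$ gives
$$b(s):=\int_0^1H(\alpha,s)\,d\alpha=\tfrac12\log(2\pi es)+\Psi(s)-\lambda_0s.\tag{17}$$
In particular, $b$ is nondecreasing.

By exchangeability and Lemma 4, uniformly for bounded $\lambda$,
$$\partial_\alpha Z=H\big(\alpha,s(\alpha,\lambda)\big)+o(1).\tag{18}$$

Fix $s\le s_0$ and let $Z^*(\alpha)=\min_{\lambda\ge\lambda_0}[Z(\alpha,\lambda)+\lambda s]$. The minimizer is unique and is at most $1/(2s)$. At the minimizer, the second moment equals $\min\{s,s(\alpha,\lambda_0)\}$. Hence (18) gives
$$\frac{dZ^*}{d\alpha}=H\big(\alpha,\min\{s,s(\alpha,\lambda_0)\}\big)+o(1)\le H(\alpha,s)+o(1).\tag{19}$$
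Integrating, we find
$$Z(0,\lambda_0)\ \ge\ Z^*(0)-\lambda_0s\ \ge\ Z^*(1)-b(s)-\lambda_0s-o(1).\tag{20}$$

By (17), the right side of (20) is the expression in braces in $\mathcal T(f_n)$, up to $o(1)$. The error is uniform for $s$ bounded away from zero. Small $s$ play no role: that expression is at most $-\Psi(s)$, which tends to $-\infty$ as $s\to0$, while $Z(0,\lambda_0)\ge-C$.

It remains to show that (20) is an asymptotic equality at $s=s^*$. The first inequality is then an equality by convexity. For the second, (19) shows that it suffices to prove $s(\alpha,\lambda_0)\ge s^*-o(1)$.

Fix $\eta>0$. By (18) and the monotonicity of $H$, the difference $Z(\alpha,\lambda_0+\eta)-Z(\alpha,\lambda_0)$ has $\alpha$-derivative at most $o(1)$. The Poincaré inequality gives $0\le\partial_\lambda^2Z\le C$. Therefore
$$-\eta\,s(\alpha,\lambda_0)\le Z(\alpha,\lambda_0+\eta)-Z(\alpha,\lambda_0)\le-\eta s^*+C\eta^2+o(1).$$
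Divide by $\eta$ and let $\eta\to0$. ∎

We complete the proof in four steps. Let $\mathcal B_x=\{X:\|X\|^2\le xn\}$.

*Step 1: the Gaussian integral.* The Laplace principle for the Wishart eigenvalue density [24], restricted to $[0,x]$, gives
$$\frac1N\log\int_{\mathcal B_x}e^{-\lambda|X|^2}dX\ \to\ f^x(\lambda)=\sup_{\nu([0,x])=1}\{\mathcal S(\nu)-\lambda m(\nu)\},$$
where $\mathcal S=\frac12\log(2\pi e\,m)-\mathcal E_y$. The functional $\mathcal S$ is concave and upper semicontinuous. By duality,
$$\inf_{\lambda\ge\lambda_0}[f^x(\lambda)+\lambda s]=\lambda_0s+\sup\{\mathcal S(\nu)-\lambda_0m(\nu):\nu([0,x])=1,\ m(\nu)\le s\}.$$
Since $b$ is nondecreasing, the best choice in $\mathcal T(f^x)$ is $s=m(\nu)$. The resulting constraint $m(\nu)\le s_0$ can be dropped, by dilating $\nu$. Thus
$$\mathcal T(f^x)=-\mathcal I(x).\tag{21}$$

We also record a continuity property. By dilation,
$$\mathcal I(x)=\inf_{\nu([0,1])=1}\{\mathcal E_y(\nu)+\Psi(x\,m(\nu))\}.$$
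For $s$ in a compact subset of $(0,\infty)$, the supremum defining $\Psi(s)$ can be restricted to bounded $\theta$. Moreover, $\Psi(s)\to\infty$ as $s\to0$. Both statements are stable under weak convergence of even log-concave laws. Hence $\mathcal I(x)$ is jointly continuous in $x$ and in the law of $\xi$.

*Step 2: regular densities.* Choose a smooth even convex $\varphi$ that vanishes exactly on $[-\sqrt x,\sqrt x]$ and has $\varphi''=1$ outside a compact set. Put
$$U_L(X)=Ln\sum_i\varphi\big(s_i(X)/\sqrt n\big),$$
where the $s_i$ are the singular values. Applying (T) to the Hermitian dilation of $X$ shows that $U_L$ is admissible.

Fix $\delta,R>0$. If $U_L(X)\le RN$, then $X=X_1+X_2$ with
$$\|X_1\|\le(\sqrt x+\delta)\sqrt n,\qquad|X_2|^2\le C_\delta RN/L .$$
By the dual Sudakov inequality [25, Section 3.3], a Hilbert–Schmidt ball of radius $\rho$ is covered by $e^{C\rho^2/\delta^2}$ operator norm balls of radius $\delta\sqrt n$. By Anderson's inequality [4], translating a symmetric convex set cannot increase its measure under an even log-concave law. So, with $x_\delta=(\sqrt x+2\delta)^2$,
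$$P(\mathcal B_x)\ \le\ Ee^{-U_L(X)}\ \le\ e^{-RN}+e^{C_\delta RN/L}P(\mathcal B_{x_\delta}).\tag{22}$$

This holds for $\xi$ and also for Gaussian entries. In the Gaussian case, take $R$ and then $L$ large. It shows that $f_n$ eventually lies between $f^x$ and $f^{x_\delta}$, up to an arbitrarily small error, on any compact set of $\lambda$. As in the proof of Proposition 3, only a compact set of $s$ and $\lambda$ matters in $\mathcal T$.

Combining Proposition 3 with (21) and (22), we obtain
$$\limsup\frac1N\log P(\mathcal B_x)\le-\mathcal I(x_\delta),\qquad\liminf\frac1N\log P(\mathcal B_{x_\delta})\ge-\mathcal I(x).$$
The continuity of $\mathcal I$ proves the theorem for regular $V$.

*Step 3: general log-concave densities.* Multiply the density of $\xi$ by $e^{-\varepsilon t^2}$ and renormalize. Since $|X|^2\le xN$ on $\mathcal B_x$, this changes $N^{-1}\log P(\mathcal B_x)$ by $O(\varepsilon)$.

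Next, add an independent $N(0,\delta^2)$ variable. The resulting potential is regular. Indeed, its second and third derivatives are expressed through the variance and third cumulant of the original variable given the sum, and that conditional law is uniformly log-concave.

Let $W$ be a standard Gaussian $p\times n$ matrix, independent of $X$. Anderson's inequality and $P(\|W\|\le3\sqrt n)\to1$ give
$$P(X+\delta W\in\mathcal B_x)\le P(X\in\mathcal B_x)\le2P\big(X+\delta W\in\mathcal B_{(\sqrt x+3\delta)^2}\big).$$
Let $\delta\to0$ and then $\varepsilon\to0$. The continuity from Step 1 gives the limit stated in the theorem.

*Step 4: the square case.* Let $y=1$. For $0\le a\le1$, let $\nu^a$ be the law of $x(1-\cos\theta)/2$, where $\theta\in[0,\pi]$ has density $\pi^{-1}(1+a\cos\theta)$. By (8), its logarithmic potential is affine on $[0,x]$. So it maximizes $\mathcal S$ among laws on $[0,x]$ with the same mean. The same expansion gives
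$$m(\nu^a)=\frac{x(2-a)}4,\qquad\mathcal E_1(\nu^a)=\frac{a^2-1}4+\frac12\log(2-a).$$

Means below $x/4$ do not improve the infimum, because $\mathcal E_1(\nu^1)=0$ and $\Psi$ is nonincreasing. Means above $x/2$ do not improve it either, because $\nu^0$ maximizes $\mathcal S$ and $\frac12\log s+\Psi(s)$ is nondecreasing, by (17) and Step 3. This proves (1). ∎
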